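\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{dfn*}{Definition}
\theoremstyle{remark}
\newtheorem*{example*}{Example}
\newtheorem*{rmk*}{Remark}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\heading}[1]{\bigskip\noindent\textbf{#1}\par\nopagebreak\medskip\noindent\ignorespaces}

\begin{document}

\title{Random Orderings of Monotone Graph Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
Suppose that the vertices of every graph in a hereditary class are ordered at random, consistently with isomorphisms and with induced subgraphs. When must all these orderings be uniform?

Angel, Kechris and Lyons (2014) showed that they must for the class of all graphs. Balister, Bollob\'as and Janson (2019) took up the question for general classes, and gave sufficient conditions in both directions.

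We answer it for every class that is closed under taking subgraphs. Non-uniform orderings have exactly two sources, both described by parts of a graph that cannot be repeated within the class. The proof is a descent on the Hoeffding components of the ordering. As a consequence, the question is undecidable, already for classes with finitely many forbidden subgraphs.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A class $\cP$ of finite graphs, closed under isomorphism, is a \emph{hereditary property} if it is closed under taking induced subgraphs, and a \emph{monotone property} if it is closed under taking all subgraphs. A \emph{consistent random ordering} of a hereditary property assigns to each $G\in\cP$ a probability distribution $\nu_G$ on the linear orders of $V(G)$. The one requirement is that every embedding of a graph $F$ as an induced subgraph of $G$ pulls $\nu_G$ back to $\nu_F$. In particular, $\nu_G$ is invariant under the automorphisms of $G$.

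The uniform distributions are always consistent. We call $\cP$ \emph{uniform} if it has no other consistent random ordering.

\begin{example*}
The graphs of maximum degree at most one form a non-uniform property. Order the components uniformly, and place the two ends of every edge next to each other, in a random order.
\end{example*}

Angel, Kechris and Lyons~\cite{AKL} introduced these orderings in their study of unique ergodicity of automorphism groups. They proved that the class of all graphs is uniform, as are the classes of $K_t$-free graphs. Balister, Bollob\'as and Janson~\cite{BBJ} then studied the general problem: \emph{which properties are uniform?} Among other results, they showed that closure under gluing graphs at a vertex forces uniformity. In the other direction they constructed non-uniform orderings, notably for graphs of bounded degree. Jahel and Tsankov~\cite{JT} proved a general uniqueness theorem for $\aleph_0$-categorical structures with no algebraicity and weak elimination of imaginaries. An arbitrary graph property need not come from such a structure.

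This paper solves the problem for all monotone properties, and for all sparse hereditary properties that are closed under disjoint unions. For the remaining hereditary properties we do not obtain a structural criterion, but we show that no algorithmic one exists.

\medskip

Write $G+H$ for a disjoint union, and $mG$ for the disjoint union of $m$ graphs isomorphic to $G$. For a nonempty set $L\subseteq V(G)$, the \emph{sunflower} $S_m(G,L)$ is obtained from $mG$ by identifying the $m$ instances of each vertex outside $L$, and of each edge between such vertices. It has a \emph{core} $V(G)\setminus L$ and $m$ \emph{petals}, with no edges between different petals.

\begin{dfn*}
A nonempty set $L\subseteq V(G)$ is \emph{repeatable} in $G\in\cP$ if $S_m(G,L)\in\cP$ for every $m$.
\end{dfn*}

\begin{thm}
\label{main}
A monotone property $\cP$ is non-uniform if and only if it contains a graph $G$, with at least one edge, of one of the following two types.
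\begin{itemize}
\item[(A)] No proper subset of $V(G)$ is repeatable, and if $G$ is complete then $G+K_1\in\cP$.
\item[(B)] $G=C+C$ with $C$ connected, and no proper subset of a component is repeatable in $G$.
\end{itemize}
\end{thm}

The proviso in (A) excludes complete graphs that lie in no larger member of $\cP$. These are ordered uniformly by symmetry, and they affect no other graph.

For properties closed under disjoint unions the criterion is simpler, and it extends beyond monotone properties. A \emph{copy} of $G$ in $H$ is a set of vertices of $H$ that induces a graph isomorphic to $G$. We say that $G\in\cP$ has \emph{bounded multiplicity} if, for some constant $\Delta$, every vertex of every $H\in\cP$ lies in at most $\Delta$ copies of $G$. A property is \emph{weakly sparse} if, for some $t$, none of its members has a subgraph $K_{t,t}$.

\begin{thm}
\label{unions}
Let $\cP$ be a hereditary property that is closed under disjoint unions, and is monotone or weakly sparse. Then $\cP$ is non-uniform if and only if some $G\in\cP$ with at least one edge has bounded multiplicity.
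\end{thm}

The idea of biasing a graph whose copies overlap boundedly comes from~\cite{BBJ}, and our constructions for type (A) are variants of the ones there. What is new is type (B), and the fact that there are no other sources of non-uniformity.

\begin{example*}
The $d$-degenerate graphs form a uniform property. Indeed, each of them has a vertex of degree at most $d$, and this vertex is repeatable.
\end{example*}

\begin{example*}
Let $\cP$ consist of all subgraphs of matchings and all subgraphs of stars. No graph has type (A), because one can repeat an isolated vertex, a leaf of a star, or an edge of a matching. But $K_2+K_2$ has type (B), so $\cP$ is non-uniform.
\end{example*}

The criteria involve a search for a single finite graph. The next theorem shows that this search cannot be bounded effectively.

\begin{thm}
\label{undec}
No algorithm decides, given a finite list of connected graphs, whether the property of containing none of them as a subgraph is uniform.
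\end{thm}

Forbidding a subgraph amounts to forbidding finitely many induced subgraphs, so the same holds for hereditary properties.

Our main tool is the Hoeffding decomposition of the limiting positions of the vertices, which is reviewed in Section~\ref{back}. Theorems~\ref{main} and~\ref{unions} are proved in Section~\ref{proofs}, and Theorem~\ref{undec} in Section~\ref{tiles}. In Section~\ref{apps} we work out the criterion for a single forbidden subgraph and for sparsity conditions.

\section{Background}
\label{back}

We first replace a random ordering by a random point of a cube, and split its distribution into orthogonal components. Then we state three combinatorial lemmas. Throughout, $\cP$ is hereditary.

\heading{Positions}
Call $G\in\cP$ \emph{paddable} if $G+mK_1\in\cP$ for every $m$. Fix a consistent random ordering and a paddable $G$. By Kolmogorov's extension theorem, the distributions $\nu_{G+mK_1}$ define a random order $\prec$ on $V(G)\sqcup\mathbb{N}$, where $\mathbb{N}$ indexes the added vertices. The \emph{position} of $v\in V(G)$ is
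$$ X_v \;=\; \lim_{m\to\infty}\tfrac1m\,\bigl|\{i\le m \;:\; i\prec v\}\bigr| . $$
This limit exists almost surely. Indeed, $\{v\}\cup\mathbb{N}$ spans no edges, so its finite subsets are ordered uniformly. The order on it is therefore distributed as the order of independent uniform points in $[0,1]$, and the law of large numbers applies.

Let $\mu_G$ be the distribution of $(X_v)_{v\in V(G)}$ in $[0,1]^{V(G)}$. It has the following properties.
\begin{itemize}
\item[(P1)] The marginal of $\mu_G$ on an induced subgraph $F$ is $\mu_F$.
\item[(P2)] If $\nu_{G+mK_1}$ is uniform for every $m$, then $\mu_G$ is Lebesgue measure. In particular this holds if $G$ has no edges.
\item[(P3)] If $\mu_G$ is Lebesgue measure, then $\nu_G$ is uniform.
\end{itemize}
The first follows from consistency, and the second from the same description by independent uniform points. For the third, note that $X_u<X_v$ implies $u\prec v$, and that ties have Lebesgue measure zero.

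\heading{Hoeffding Components}
A function of independent random variables splits into orthogonal components indexed by the subsets $U$ of the variables. The component of $U$ depends only on the variables in $U$, and has mean zero in each one of them~\cite{Hoe}. On the cube, these components are spanned by the characters $\exp(2\pi i\sum_v k_vx_v)$ whose frequency vector $k$ has support $U$. Accordingly, let
$$ \widehat\mu_G(k) \;=\; E\Bigl[\exp\Bigl(2\pi i\sum\nolimits_{v}k_vX_v\Bigr)\Bigr], \qquad k\in\mathbb{Z}^{V(G)} . $$

\begin{dfn*}
A paddable graph $G$ with at least one vertex is \emph{biased} if its top component does not vanish, that is, $\widehat\mu_G(k)\neq0$ for some $k$ with no zero entry.
\end{dfn*}

By (P2), a biased graph has an edge. By (P1), the coefficient $\widehat\mu_G(k)$ can be computed in the subgraph induced on the support of $k$. Each $X_v$ is uniform, so $\mu_G$ gives no mass to the boundary of the cube and is determined by its Fourier coefficients. Together with (P3), this shows:
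\begin{itemize}
\item[(P4)] If a paddable graph $G$ has no biased induced subgraph, then $\nu_G$ is uniform.
\end{itemize}

\heading{Three Lemmas}
The first lemma relates multiplicity to repetition. It is a form of the sunflower lemma of Erd\H{o}s and Rado~\cite{ER}.

\begin{lemma}
\label{sunflower}
For every graph $F$ and $m\ge2$ there is an $M$ with the following property. Among any $M$ distinct copies of $F$ in a graph $H$ that share a vertex, there are $m$ that form a subgraph $S_m(F,L)$ of $H$, for some nonempty proper $L\subset V(F)$. If $H$ has no subgraph $K_{t,t}$ and $M$ may depend on $t$, then this subgraph can be taken to be induced.
\end{lemma}

There are finitely many choices of $L$. Hence, in a monotone or weakly sparse property, \emph{a graph has bounded multiplicity if and only if no proper subset of its vertices is repeatable.}

The second lemma is a crude form of the positivity of the independence polynomial near the origin. See Shearer~\cite{She} and Scott and Sokal~\cite{SS} for sharp versions. Given a finite family $\cS$ of nonempty sets with real weights $z_S$, let
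$$ Z(\cS) \;=\; \sum_{\mathcal{I}}\;\prod_{S\in\mathcal{I}}z_S , $$
where $\mathcal{I}$ runs over the subfamilies of pairwise disjoint sets, including the empty one.

\begin{lemma}
\label{positive}
If every set in $\cS$ meets at most $D$ others, and $|z_S|\le2^{-D-1}$ for all $S\in\cS$, then $Z(\cS)>0$.
\end{lemma}

The third lemma serves for graphs that are not paddable, where positions are not available. Compare~\cite{BBJ}.

\begin{lemma}
\label{single}
Let $G$ be neither complete nor edgeless. There is a non-uniform distribution on the orders of $V(G)$ that is invariant under $\mathrm{Aut}(G)$ and induces the uniform distribution on every proper subset of $V(G)$.
\end{lemma}

The three lemmas are proved at the end of Section~\ref{proofs}.

\section{Proofs}
\label{proofs}

We begin with two propositions that are common to both theorems. The first says that bias passes from a graph to any of its repeatable parts, at the price of doubling that part. Its proof is the familiar second moment estimate for exchangeable variables.

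\begin{prop}
\label{double}
Suppose that all members of $\cP$ are paddable, and fix a consistent random ordering. If $G$ is biased and $L$ is repeatable in $G$, then $C+C$ belongs to $\cP$ and is biased, for every component $C$ of the induced subgraph $G[L]$.
\end{prop}

\begin{proof}
Let $\widehat\mu_G(k)\ne0$, where $k$ has no zero entry. Consider the positions in $S_m(G,L)$, with core $K$ and petals $L_1,\dots,L_m$. Transfer the entries of $k$ to each petal, and put
$$ a \;=\; \exp\Bigl(2\pi i\sum_{v\in K}k_vX_v\Bigr), \qquad b_j \;=\; \exp\Bigl(2\pi i\sum_{v\in L_j}k_vX_v\Bigr) . $$
The set $K\cup L_j$ induces $G$, so $E[ab_j]=\widehat\mu_G(k)$ by (P1). For $j\ne j'$ the set $L_j\cup L_{j'}$ induces $2G[L]$, so
$$ E\bigl[b_j\overline{b_{j'}}\bigr] \;=\; \widehat\mu_{2G[L]}\bigl(k|_L,\,-k|_L\bigr) \;=:\; \rho , $$
which does not depend on $j$, $j'$ or $m$. Exchanging $j$ and $j'$ shows that $\rho$ is real. Since $|a|=1$, the Cauchy--Schwarz inequality gives
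$$ |\widehat\mu_G(k)|^2 \;=\; \Bigl|E\Bigl[a\cdot\tfrac1m\sum\nolimits_j b_j\Bigr]\Bigr|^2 \;\le\; E\Bigl[\,\Bigl|\tfrac1m\sum\nolimits_j b_j\Bigr|^2\Bigr] \;=\; \frac1m+\Bigl(1-\frac1m\Bigr)\rho . $$
Letting $m\to\infty$, we get $\rho>0$. Thus $2G[L]$ is biased.

The petals of $S_m(G,L)$ induce $mG[L]$, so $mG[L]\in\cP$ for every $m$. Therefore each component $C$ of $2G[L]$ is repeatable in $2G[L]$. Applying the argument again, to this graph and this component, shows that $C+C$ is biased.
\end{proof}

Doubling may increase the number of vertices. We therefore run the descent on the size of a component.

\begin{prop}
\label{descent}
A hereditary property $\cP$ is uniform if it satisfies the following conditions.
\begin{itemize}
\item[(i)] Every member is paddable.
\item[(ii)] Every member with an edge has a repeatable set.
\item[(iii)] If $C$ is connected, has an edge, and $C+C\in\cP$, then a proper subset of a component is repeatable in $C+C$.
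\end{itemize}
\end{prop}

\begin{proof}
Suppose that some consistent random ordering is not uniform. By (P4) there is a biased graph, and it has an edge. By (ii) and Proposition~\ref{double}, there is a connected graph $C$ such that $C+C$ is biased. Choose such a $C$ with the fewest vertices. It has an edge, since $C+C$ does. Let $L$ be the repeatable set given by (iii), and let $C'$ be a component of the subgraph induced on $L$. Then $C'$ is smaller than $C$, and $C'+C'$ is biased by Proposition~\ref{double}. This is a contradiction.
\end{proof}

\heading{Proof of Theorem~\ref{main}}
\textbf{($\Rightarrow$)}
Suppose that $\cP$ has no graph of type (A) or (B). We show that it is uniform.

If $G\in\cP$ is a complete graph with an edge and $G+K_1\notin\cP$, then by monotonicity $G$ is not a proper subgraph of any member. Its ordering is uniform by symmetry. Deleting it from $\cP$ leaves a monotone property. Repeatability in the other members is unchanged, because sunflowers with two or more petals are not complete. So we may assume that $\cP$ has no such graph. We may also assume that some member has an edge, as otherwise uniformity follows from symmetry.

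Now every $G\in\cP$ with an edge has a repeatable set $L$, since it is not of type (A). The graph $G+mK_1$ is a subgraph of $S_{m+1}(G,L)$, so $G$ is paddable. It follows that all edgeless graphs are in $\cP$ too. Thus conditions (i) and (ii) of Proposition~\ref{descent} hold. Condition (iii) is the absence of type (B). Hence $\cP$ is uniform.

\medskip
\noindent
\textbf{($\Leftarrow$)}
Let $G\in\cP$ be of type (A) or (B). There are three cases.

\medskip
\noindent
\textbf{(I)}
Suppose that $G$ is not paddable. Let $m\ge0$ be maximal such that $G'=G+mK_1\in\cP$. The graph $G'$ has an edge. It is not complete, since a complete $G$ is of type (A) and has $m\ge1$. As $G'+K_1\notin\cP$, monotonicity shows that $G'$ is not a proper induced subgraph of any member. Order $G'$ according to Lemma~\ref{single}, and order all graphs not isomorphic to $G'$ uniformly. This ordering is consistent and non-uniform.

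\medskip
\noindent
\textbf{(II)}
Suppose that $G$ is paddable and of type (A). By Lemma~\ref{sunflower} it has bounded multiplicity, with some bound $\Delta$. Put $D=|V(G)|\Delta$ and $\varepsilon=2^{-D-1}$. For $H\in\cP$, let $\cS(H)$ be the family of copies of $G$ in $H$. For $x\in[0,1]^{V(H)}$, define
$$ p_H(x) \;=\; Z(\cS(H)), \qquad\text{where}\quad z_S \;=\; \varepsilon\cos\Bigl(2\pi\sum\nolimits_{v\in S}x_v\Bigr) . $$
This function is positive by Lemma~\ref{positive}.

Let $v\in V(H)$. In each term of $Z(\cS(H))$ at most one factor depends on $x_v$, and such a factor has mean zero in $x_v$. Integrating over $x_v$ therefore deletes precisely the terms that involve $v$, and
\begin{equation}
\label{marginal}
\int_0^1 p_H(x)\,dx_v \;=\; p_{H-v} .
\end{equation}
By iterating~\eqref{marginal}, we see that $p_H$ is a probability density whose marginal on any induced subgraph $F$ is $p_F$. The definition respects isomorphisms. So we obtain a consistent random ordering by sampling $x$ from $p_H$ and sorting the vertices by their coordinates.

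It remains to see that this ordering is not uniform. The densities $p_{G+mK_1}$ define a random point of $[0,1]^{V(G)\sqcup\mathbb{N}}$. Since $G$ has an edge, $p_{mK_1}=1$, so the coordinates indexed by $\mathbb{N}$ are independent and uniform. By the Glivenko--Cantelli theorem, $X_v=x_v$ almost surely for every $v\in V(G)$. Hence $\mu_G$ has the nonconstant density
$$ p_G(x) \;=\; 1+\varepsilon\cos\Bigl(2\pi\sum\nolimits_{v}x_v\Bigr) . $$
By (P2), the ordering of $G+mK_1$ is non-uniform for some $m$.

\medskip
\noindent
\textbf{(III)}
Suppose that $G=C+C$ is paddable and of type (B). Now let $\cS(H)$ be the family of copies of $C$ in $H$. Let $\cS'(H)$ consist of those copies that are disjoint from at least one other copy.

We claim that each vertex lies in a bounded number of members of $\cS'(H)$, uniformly over $H\in\cP$. Suppose not, and put $c=|V(C)|$. By Lemma~\ref{sunflower}, for every $m$ some $H\in\cP$ contains a sunflower $S_{m+c}(C,L)$ formed by members of $\cS'(H)$, with $L$ a proper subset of $V(C)$. Choose a copy $T$ of $C$ that is disjoint from one of these members. Then $T$ avoids the core and meets at most $c$ petals. Therefore $H$ has a subgraph
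$$ S_m(C,L)+C \;=\; S_m(C+C,L) . $$
Some $L$ occurs for infinitely many $m$, and is then repeatable in $C+C$. This contradicts (B), and proves the claim.

Let $\Delta$ be the bound in the claim, and put $D=c\Delta$ and $\varepsilon=2^{-D-1}$. We give all the copies a common random phase:
$$ p_H(x) \;=\; \int_0^1 Z(\cS(H))\,d\theta, \qquad\text{where}\quad z_S \;=\; \varepsilon\cos\Bigl(2\pi\theta+2\pi\sum\nolimits_{v\in S}x_v\Bigr) . $$
Equation~\eqref{marginal} holds for the same reason as before. A copy $S\notin\cS'(H)$ occurs in only one term of $Z(\cS(H))$, namely $z_S$ itself, and this term has mean zero in $\theta$. So
$$ p_H(x) \;=\; \int_0^1 Z(\cS'(H))\,d\theta , $$
which is positive by Lemma~\ref{positive}. Again we obtain a consistent random ordering in which $\mu_G$ has density $p_G$. Since $C$ is connected, its only copies in $G$ are the two components $S$ and $T$. Thus
$$ p_G(x) \;=\; 1+\frac{\varepsilon^2}{2}\cos\Bigl(2\pi\sum\nolimits_{v\in S}x_v-2\pi\sum\nolimits_{v\in T}x_v\Bigr) $$
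is not constant, and the ordering is non-uniform by (P2).
\qed

\heading{Proof of Theorem~\ref{unions}}
Closure under disjoint unions implies that every $G\in\cP$ with a vertex is paddable, and that $V(G)$ is repeatable in $G$.

Suppose that some $G$ with an edge has bounded multiplicity. Case (II) above uses only this and the fact that $G$ is paddable. So $\cP$ is non-uniform.

Suppose that there is no such $G$. By Lemma~\ref{sunflower}, every connected $C\in\cP$ with an edge has a repeatable proper subset $L$. Then $S_m(C,L)+C\in\cP$ for all $m$, so $L$ is repeatable in $C+C$. All three conditions of Proposition~\ref{descent} hold, and $\cP$ is uniform.
\qed

\heading{Proof of Lemma~\ref{sunflower}}
The Erd\H{o}s--Rado lemma~\cite{ER} says that a sufficiently large family of sets of a given size contains any prescribed number of sets whose pairwise intersections all equal one set $K$. Apply it to the given copies. The set $K$ contains the shared vertex, and it is a proper subset of each copy because the copies are distinct. Fix an isomorphism from each copy to $F$. By the pigeonhole principle, we can pass to a subfamily, still as large as we wish, on which these isomorphisms agree on $K$. Any $m$ of its members form a subgraph $S_m(F,L)$, where $L$ is the complement of the common image of $K$.

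Suppose that $H$ has no subgraph $K_{t,t}$, and take such a sunflower with $N$ petals. By the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}, a $K_{t,t}$-free graph on $n$ vertices has $O(n^{2-1/t})$ edges. So only $o(N^2)$ pairs of petals are joined by an edge of $H$. For large $N$, a random choice of $m$ petals contains no such pair with positive probability. Since each copy is induced, the resulting sunflower is induced.
\qed

\heading{Proof of Lemma~\ref{positive}}
We show by induction on $|\cS|$ that $Z(\cS)\ge\frac12Z(\cS\setminus\{S\})>0$ for every $S\in\cS$, starting from $Z(\varnothing)=1$. Let $\cS_0$ be the family of sets in $\cS$ that are disjoint from $S$. Then
$$ Z(\cS) \;=\; Z(\cS\setminus\{S\})+z_S\,Z(\cS_0) . $$
The family $\cS_0$ is obtained from $\cS\setminus\{S\}$ by removing at most $D$ sets. By induction, $0<Z(\cS_0)\le2^DZ(\cS\setminus\{S\})$. The claim follows from $|z_S|\le2^{-D-1}$.
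\qed

\heading{Proof of Lemma~\ref{single}}
Let $V=V(G)$ and $n=|V|\ge3$. We write an order $v_1\prec\dots\prec v_n$ as the word $y_{v_1}\cdots y_{v_n}$ in noncommuting variables. Deleting a vertex $v$ from the order is then the algebra homomorphism that sets $y_v=1$. It suffices to find a nonzero $\mathrm{Aut}(G)$-invariant linear combination $f$ of orders that is annihilated by all these homomorphisms. The coefficients of such an $f$ sum to zero, and adding a small multiple of $f$ to the uniform distribution proves the lemma.

For $W\subseteq V$ of size $s\ge2$ and $u\in W$, let
$$ \lambda(W,u) \;=\; \sum\,[\cdots[[y_u,y_{w_1}],y_{w_2}],\dots,y_{w_{s-1}}] , $$
where the sum is over all orderings $w_1,\dots,w_{s-1}$ of $W\setminus\{u\}$. Each commutator vanishes when any one of its variables is set to $1$. Each bracket adds its new letter on the right with sign $+$, or on the left with sign $-$. So an order of $W$ with $u$ in place $j$ has coefficient
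$$ \beta_j^{(s)} \;=\; (-1)^{j-1}\tbinom{s-1}{j-1} $$
in $\lambda(W,u)$. The vector $\beta^{(s)}$ is not constant. Therefore its inner product with a nonconstant vector cannot vanish for all rearrangements of that vector, as a suitable transposition changes its value.

If $G$ is not regular, take $f=\sum_u\deg(u)\,\lambda(V,u)$. The coefficient of $y_{v_1}\cdots y_{v_n}$ is $\sum_j\beta^{(n)}_j\deg(v_j)$, so $f\ne0$.

If $G$ is regular, then $n\ge4$. With $A$ the adjacency matrix of $G$, take
$$ f \;=\; \sum_{u\ne v}\;\sum_{w\ne u,v}A_{uw}\,[y_u,y_v]\;\lambda(V\setminus\{u,v\},w) . $$
The coefficient of $y_{v_1}\cdots y_{v_n}$ is $\sum_{j=3}^n\beta^{(n-2)}_{j-2}\,(A_{v_1v_j}-A_{v_2v_j})$. Choose $v_1$ and $v_2$ to be a neighbor and a non-neighbor of a third vertex. The vector $(A_{v_1w}-A_{v_2w})_{w\ne v_1,v_2}$ is then nonzero, and its entries sum to zero by regularity. So it is not constant, and $f\ne0$.

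In both cases $f$ is invariant under $\mathrm{Aut}(G)$, and it vanishes when any variable is set to $1$.
\qed

\section{Undecidability}
\label{tiles}

We deduce Theorem~\ref{undec} from Theorem~\ref{unions} by encoding tilings. Tilings were used by Braunfeld~\cite{Bra} to prove that another feature of hereditary graph properties, joint embedding, is undecidable.

A \emph{tile system} is a finite set $T$ with two binary relations, which specify the pairs of tiles that may be adjacent horizontally and vertically. A \emph{periodic tiling} is a map $\mathbb{Z}^2\to T$ that respects these relations and is invariant under $m\mathbb{Z}^2$ for some $m\ge1$. Gurevich and Koryakov~\cite{GK} proved that it is undecidable whether a given tile system has a periodic tiling.

Fix a tile system $T$, and call the elements of $T\times(\mathbb{Z}/3)^2$ \emph{labels}. A \emph{block} is an assignment of labels to the cells of $\{-1,0,1\}^2$ such that the first coordinates respect the tiling relations, and the second coordinate of each cell equals its location modulo $3$, plus a common constant. The nine labels in a block are distinct. Take a large integer $M\ge2$, and assign distinct integer \emph{lengths} in $[M,2M)$ to the unordered pairs of labels.

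Each block defines a graph $R$. The nine cells are vertices of $R$, called \emph{nodes}. Every two nodes that are adjacent horizontally or vertically are joined by two paths with new inner vertices, called \emph{threads}. The length of these threads is the one assigned to the pair of labels at their ends. The graph $R$ is $2$-connected, its nodes have degree at least $4$, and its central node has degree $8$. We \emph{mark} the central node and all inner vertices of the threads.

In this section an \emph{embedding} is an isomorphism onto a subgraph, not necessarily induced. Let $\cP_T$ consist of the graphs $H$ such that, for every block, every embedding of its graph $R$ in $H$ preserves the degrees of the marked vertices. Equivalently, we forbid the subgraphs obtained from some $R$ by adding one edge at a marked vertex, whose other end may be new or old. This is a finite list of connected graphs, computable from $T$. In particular, $\cP_T$ is monotone and closed under disjoint unions.

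Call a vertex of $H\in\cP_T$ \emph{saturated} if it is the image of a marked vertex under some such embedding. Theorem~\ref{undec} follows from the next proposition.

\begin{prop}
\label{equiv}
The following are equivalent.
\begin{itemize}
\item[(a)] The property $\cP_T$ is non-uniform.
\item[(b)] Some nonempty graph in $\cP_T$ has all its vertices saturated.
\item[(c)] The system $T$ has a periodic tiling.
\end{itemize}
\end{prop}

\begin{proof}
(a)$\Rightarrow$(b). Suppose that (b) fails. Let $G\in\cP_T$ have an edge, and let $v$ be an unsaturated vertex of $G$. Glue $m$ instances of $G$ at $v$, and call the result $H$. Since each $R$ is $2$-connected, every embedding of $R$ in $H$ lies in one instance. It does not send a marked vertex to $v$, and all other vertices have the same degree in $H$ as in their instance. Hence $H\in\cP_T$. So $G$ does not have bounded multiplicity, and $\cP_T$ is uniform by Theorem~\ref{unions}.

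\medskip
(b)$\Rightarrow$(c). Let $G$ be as in (b), and let $Y$ be its set of vertices of degree at least $3$. An embedding of any $R$ in $G$ sends the nodes into $Y$, and the inner vertices of the threads to vertices of degree $2$. In particular $Y$ is nonempty. Each $y\in Y$ is saturated, so it is the image of a central node. Thus $y$ has degree $8$, and the eight paths that run from $y$ to $Y$ through vertices of degree $2$ are the images of the eight central threads.

The lengths of these paths encode four pairs of labels. Exactly one label is common to the four pairs, and we denote it by $\ell(y)$. Suppose that an embedding of some $R$ sends a node with label $b$ to $y$. The threads at this node encode at least two distinct pairs, and both pairs contain $b$ as well as $\ell(y)$. Hence $b=\ell(y)$. In other words, all embeddings respect the labeling $\ell$.

Exactly two of the eight paths from $y$ encode a pair $\{\ell(y),b\}$ in which the second coordinate of $b$ exceeds that of $\ell(y)$ by $(1,0)$. They end at the same vertex, which we call $\alpha(y)$. Define $\gamma(y)$ in the same way with $(0,1)$. In an embedding centered at $y$, the nodes $(1,0)$ and $(0,1)$ go to $\alpha(y)$ and $\gamma(y)$. The node $(1,1)$ goes to both $\gamma(\alpha(y))$ and $\alpha(\gamma(y))$. So $\alpha$ and $\gamma$ are commuting maps of $Y$, and the tiles respect the horizontal relation along $\alpha$ and the vertical relation along $\gamma$.

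Since $Y$ is finite, there are $a,m\ge1$ with $\alpha^{a+m}=\alpha^a$ and $\gamma^{a+m}=\gamma^a$. For a fixed $y\in Y$, place the tile of $\ell(\alpha^{a+i}\gamma^{a+j}(y))$ at $(i,j)$, for $i,j\ge0$. This tiling of the quadrant has period $m$ in both directions, so it extends to a periodic tiling of the plane.

\medskip
(c)$\Rightarrow$(a). Take a periodic tiling whose period $m\ge6$ is a multiple of $3$. Label each cell of $(\mathbb{Z}/m)^2$ by its tile and its location modulo $3$. Join adjacent cells by pairs of threads as above, and call the resulting connected graph $\Gamma$.

Any embedding of any $R$ in $\Gamma$ sends nodes to nodes, by their degrees. So it sends a thread to a path of length less than $2M$ between two nodes, and such a path is a single thread. All nodes of $\Gamma$ have degree $8$, and its other vertices have degree $2$. Hence the degrees of marked vertices are preserved, and $\Gamma\in\cP_T$.

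Every vertex of $\Gamma$ is saturated, by means of a $3\times3$ block of the tiling. Therefore, if $H\in\cP_T$ contains a copy of $\Gamma$, its vertices have the same degrees in $H$ as in $\Gamma$. The copy is then a component of $H$. So $\Gamma$ has bounded multiplicity, and $\cP_T$ is non-uniform by Theorem~\ref{unions}.
\end{proof}

\section{Applications}
\label{apps}

In spite of Theorem~\ref{undec}, the criterion is easy to check for many natural properties. We give two complete classifications.

\heading{One Forbidden Subgraph}
Let $\cP_H$ be the property of having no subgraph isomorphic to $H$.

\begin{cor}
Let $H$ have $h\ge4$ vertices. Then $\cP_H$ is uniform if and only if $H$ is $2$-connected or $H=K_{h-1}+K_1$.
\end{cor}

\begin{proof}
If $H$ is $2$-connected, then $\cP_H$ is closed under disjoint unions and under gluing at a vertex. So it is uniform by Theorem~\ref{unions}. This case is also covered by~\cite{BBJ}, and the argument applies to $K_3$ as well. If $H=K_{h-1}+K_1$, then $\cP_H$ consists of the $K_{h-1}$-free graphs and of $K_{h-1}$ itself, so it is uniform too.

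Suppose that neither condition holds. If $H=H'+K_1$, then $H'$ is not complete. Let $G$ be $K_{h-1}$ minus an edge. Then $G\in\cP_H$, and $G+K_1\notin\cP_H$ since $G$ contains $H'$. So $G$ has no repeatable set, and it is of type (A).

If $H$ has no isolated vertex, take $G=K_{h-1}$, so that $G+K_1\in\cP_H$. Consider a sunflower of $G$ whose core has size $s$, where $1\le s\le h-2$. Since $H$ is not $2$-connected, it has two disjoint nonempty vertex sets with no edge between them, of total size at least $h-1$. Shrink them to total size $h-s$, keeping both nonempty. Each has at most $h-s-1$ vertices and fits into a petal, and the other $s$ vertices of $H$ fit into the core. So two petals already produce a subgraph $H$. Thus $G$ is of type (A).

In both cases $\cP_H$ is non-uniform by Theorem~\ref{main}.
\end{proof}

\heading{Sparsity Conditions}
Let $k\ge1$ and $0\le l<2k$ be integers. A graph is \emph{$(k,l)$-sparse} if every subgraph $F$ with an edge satisfies $|E(F)|\le k|V(F)|-l$. These graphs form a monotone property that is closed under disjoint unions.

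\begin{cor}
The property of being $(k,l)$-sparse is uniform if and only if $l\ge k$.
\end{cor}

\begin{proof}
Let $l\ge k$. Suppose that $F$ is the union of two $(k,l)$-sparse graphs, each with an edge, that share at most one vertex. Then
$$ |E(F)| \;\le\; k(|V(F)|+1)-2l \;\le\; k|V(F)|-l . $$
So the property is closed under gluing at a vertex, and it is uniform by Theorem~\ref{unions}.

Let $l<k$. Deleting an edge from a minimal graph that is not $(k,l)$-sparse gives a $(k,l)$-sparse graph with an edge for which the inequality is an equality. Let $G$ be such a graph with the fewest vertices. Every nonempty proper set $K\subset V(G)$ spans at most $k|K|-l-1$ edges. This follows from minimality if $K$ spans an edge, and from $l<k$ if it does not. In a sunflower with core $K$, each petal $L$ therefore contributes at least $k|L|+1$ edges. With enough petals the sparsity condition fails. So $G$ is of type (A), and Theorem~\ref{main} applies.
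\end{proof}

For example, the graphs of arboricity at most $k$ form a uniform property, while the graphs of maximum average degree at most $2k$ do not.

\begin{thebibliography}{AKL14}

\bibitem[AKL14]{AKL}
Omer Angel, Alexander S. Kechris, and Russell Lyons.
\newblock Random orderings and unique ergodicity of automorphism groups.
\newblock {\em Journal of the European Mathematical Society}, 16:2059--2095, 2014.

\bibitem[BBJ19]{BBJ}
Paul Balister, B\'ela Bollob\'as, and Svante Janson.
\newblock Consistent random vertex-orderings of graphs.
\newblock {\em Journal of the European Mathematical Society}, 21, 2019.

\bibitem[Bra19]{Bra}
Samuel Braunfeld.
\newblock The undecidability of joint embedding and joint homomorphism for hereditary graph classes.
\newblock {\em Discrete Mathematics and Theoretical Computer Science}, 21(2), 2019.

\bibitem[ER60]{ER}
Paul Erd\H{o}s and Richard Rado.
\newblock Intersection theorems for systems of sets.
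\newblock {\em Journal of the London Mathematical Society}, 35:85--90, 1960.

\bibitem[GK72]{GK}
Yu. Sh. Gurevich and I. O. Koryakov.
\newblock Remarks on Berger's paper on the domino problem.
\newblock {\em Siberian Mathematical Journal}, 13:319--321, 1972.

\bibitem[Hoe48]{Hoe}
Wassily Hoeffding.
\newblock A class of statistics with asymptotically normal distribution.
\newblock {\em The Annals of Mathematical Statistics}, 19(3):293--325, 1948.

\bibitem[JT22]{JT}
Colin Jahel and Todor Tsankov.
\newblock Invariant measures on products and on the space of linear orders.
\newblock {\em Journal de l'\'Ecole polytechnique -- Math\'ematiques}, 9:155--176, 2022.

\bibitem[KST54]{KST}
Tam\'as K\H{o}v\'ari, Vera T. S\'os, and P\'al Tur\'an.
\newblock On a problem of K. Zarankiewicz.
\newblock {\em Colloquium Mathematicum}, 3:50--57, 1954.

\bibitem[She85]{She}
James B. Shearer.
\newblock On a problem of Spencer.
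\newblock {\em Combinatorica}, 5:241--245, 1985.

\bibitem[SS05]{SS}
Alexander D. Scott and Alan D. Sokal.
\newblock The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma.
\newblock {\em Journal of Statistical Physics}, 118:1151--1261, 2005.

\end{thebibliography}

\end{document}
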